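\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^\times}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\dt}{\mathrm{d}_{\mathsf{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial}

\begin{document}
\title{\bf The contact Tulczyjew triple:\\ a proof from one contact form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Grabowska and Grabowski on the contact
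Tulczyjew triple of an arbitrary line bundle. The contact form of the middle
space is written in Darboux form in two ways. The coefficients of these two
expressions are the Lagrangian and the Hamiltonian map, and both maps are
global because the coefficients are unique. We also prove the accompanying
theorem on the contact Legendre transformation, including the fact that
equality of the two dynamics forces hyperregularity.
\end{abstract}

\tableofcontents

\section{Introduction}
Tulczyjew's formulation of mechanics on a manifold $P$ rests on two canonical
isomorphisms of double vector bundles, the top arrows of the diagram
$$\xymatrix@R-8pt{
\sT^*\sT^*P\ar[dr] && \sT\sT^*P\ar[ll]_{\beta_P}\ar[rr]^{\alpha_P}\ar[dl]\ar[dr]
 && \sT^*\sT P\ar[dl]\\
 & \sT^*P && \sT P & }$$
In adapted coordinates $(q^k,\pi_k)$ on $\sT^*P$, they send the vector
$(q,\pi,\dot q,\dot\pi)$ to the covectors
\begin{equation}\label{classical}
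\alpha_P=\dot\pi_k\,\xd q^k+\pi_k\,\xd\dot q^k,\qquad
\beta_P=\dot q^k\,\xd\pi_k-\dot\pi_k\,\xd q^k,
\end{equation}
attached at $(q,\dot q)$ and at $(q,\pi)$, respectively. Through these maps,
Lagrangians and Hamiltonians define subsets of $\sT\sT^*P$, that is, implicit
differential equations on the phase space. The construction goes back to
\cite{Tu}, and it needs no regularity of the Lagrangian (see \cite{TU}).

Contact versions are motivated by dissipative systems. Esen, Lainz Valc\'azar,
de Le\'on and Marrero \cite{ELLM} built one for the phase space
$\sT^*M\times\R$ with its global contact form. Colombo and de Le\'on \cite{CL}
recently treated skew algebroids, working in local trivializations. The triple
that concerns us is due to Grabowska and Grabowski \cite{GG}. Its phase space
is the jet bundle $\sJ^1L^*$, where $L\to M$ is any line bundle, so a global
contact form need not exist. Their main result
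\cite[Theorems 19 and 23, Proposition 21]{GG} says that, for the bundle
$P=L^\times$ of nonzero vectors, $\alpha_P$ and $\beta_P$ induce maps
$$\sJ^1L^*_{\sT^*L^\times}\ \xleftarrow{\ \beta_0\ }\ \sA\sT^*L^\times\
\xrightarrow{\ \alpha_0\ }\ \sJ^1L^*_{\sT L^\times}$$
which are both contactomorphisms and isomorphisms of double vector bundles,
and which yield morphisms onto $\sT\sJ^1L^*$. The proof in \cite{GG} shows that
the classical triple is equivariant for the lifted actions of
$\Rt=\R\setminus\{0\}$. It then descends to the quotients, using the
equivalence of contact manifolds with symplectic $\Rt$-bundles \cite{Gr}.

In this paper we obtain both maps directly. A map into a jet bundle is
determined by its base point, its value, and the pull-back of the Cartan form.
It is therefore enough to rearrange the contact form of the middle space in two
ways, which takes two applications of the Leibniz rule. All the properties of
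the triple can be read off the result. The method adapts Tulczyjew's use of two
potentials of one symplectic form \cite{Tu}, and its co-oriented counterpart in
\cite{ELLM}, to forms with values in a line bundle.

Sections \ref{s:bundles} and \ref{s:contact} define the spaces and their
contact forms. Section \ref{s:triple} contains the main theorem, the theorem on
the Legendre transformation \cite[Theorem 31]{GG}, and a comparison with
earlier constructions. No result of \cite{GG} is used in the proofs.

\section{Line bundles, jets and Atiyah algebroids}\label{s:bundles}
Fix a real line bundle $L\to M$, and put $K=L^*$ and $P=L^\times$. We use local
coordinates $(x^i)$ on $M$ and a local linear coordinate $\tau$ on $L$, which
also trivializes $K$. For a manifold $N$ fibred over $M$, let
$$K_N=N\times_MK,\qquad P_N=N\times_MP.$$
The group $\Rt$ acts on $P_N$ by rescaling $\tau$. We call sections of $K_N$
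\emph{$K$-valued functions} on $N$. Locally given functions $f$ represent such
a section exactly when $\tau f$ is globally defined on $P_N$. The same test
applies to $K$-valued one-forms.

Coordinates $(y^\mu)$ on $N$ induce coordinates $(y^\mu,Z_\mu,Z)$ on
$\sJ^1K_N$, in which $\sj^1f=(y,\pa f/\pa y^\mu,f)$. Sending $\sj^1f$ to
$\xd(\tau f)$ gives the canonical identification
\begin{equation}\label{ident}
\sJ^1K_N\times_MP\simeq\sT^*P_N,\qquad
(y,Z_\mu,Z;\tau)\longmapsto Z\,\xd\tau+\tau Z_\mu\,\xd y^\mu .
\end{equation}
Rescaling $\tau$ on the left is the action called the \emph{phase lift} in
\cite{GG}, so $\sJ^1K_N=\sT^*P_N/\Rt$. We need three spaces.
\begin{itemize}
\item The \emph{phase space} $J=\sJ^1K$ has coordinates $(x^i,p_i,z)$. By
\eqref{ident}, $\sT^*P=P_J$, and the momenta conjugate to $(x^i,\tau)$ are
$(\tau p_i,z)$.
\item The \emph{Atiyah algebroid} $A=\sT P/\Rt$ has coordinates
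$(x^i,\dot x^i,t)$, where $t=\dot\tau/\tau$, and $\sT P=P_A$. Its anchor
$A\to\sT M$ forgets $t$.
\item The Atiyah algebroid $W=\sT P_J/\Rt=\sT J\times_{\sT M}A$ has coordinates
$(x^i,p_i,z,\dot x^i,\dot p_i,\dot z,t)$, and $\sT\sT^*P=P_W$. It has
projections $u:W\to J$ and $v:W\to A$. Its anchor $\cA:W\to\sT J$ forgets $t$.
\end{itemize}
In the notation of \cite{GG}, $W=\sA\sT^*L^\times$, $K_A=L^*_{\sT L^\times}$
and $K_J=L^*_{\sT^*L^\times}$. The duality between $\sT P$ and $\sT^*P$ reads
$\tau(p_i\dot x^i+tz)$, so
$$\Pi(v,u)=p_i\dot x^i+tz$$
is a non-degenerate pairing $A\times_MJ\to K$.

\subsection{Double vector bundle structures}
Following \cite{GR}, we describe a \emph{double vector bundle} by an atlas with
coordinates of bidegrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$. Transition maps
and morphisms are polynomial in the coordinates of nonzero bidegree and
preserve bidegrees. The bidegrees of our coordinates are as follows.
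$$\begin{array}{c|cccc}
 &(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
\sT J & x & p,\ z & \dot x & \dot p,\ \dot z\\
W & x & p,\ z & \dot x,\ t & \dot p,\ \dot z\\
\sJ^1K_A & x & Z_{\dot x},\ Z_t & \dot x,\ t & Z_x,\ Z\\
\sJ^1K_J & x & p,\ z & Z_p,\ Z_z & Z_x,\ Z
\end{array}$$
The first row is the tangent bundle of the vector bundle $J$, and the second is
its fibre product with $A$. For the other two, let $e$ stand for the linear
coordinates on $A$ or $J$. By the chain rule, a change of chart acts linearly
on $e$, on $Z_e$ and on $Z$, and it turns $Z_x$ into a combination of $Z_x$,
$Z$ and products $eZ_e$. The coefficients depend only on $x$, so bidegrees are
preserved.

The side bundles of $\sT J$ are $J$ and $\sT M$. In the other three rows they
are $J$ and $A$; here $\Pi$ identifies the fibre derivative $(x,Z_e)$ with a
point of the side bundle opposite to $e$. If we adjoin $\tau$ in bidegree
$(0,0)$, these three rows become the usual structures of $\sT\sT^*P$,
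$\sT^*\sT P$ and $\sT^*\sT^*P$. They are thus the quotient structures
considered in \cite{GG}.

\section{Contact structures}\label{s:contact}
\subsection{Maps into jet bundles}
The canonical contact structure on $\sJ^1K_N$ is the kernel of the
\emph{Cartan form}
$$\eta_N=\xd Z-Z_\mu\,\xd y^\mu .$$
This is a global $K$-valued form. Indeed, \eqref{ident} gives
$\tau\eta_N=\xd(\tau Z)-\theta$, where $\theta$ is the Liouville form of
$\sT^*P_N$. Our only tool for the main theorem is the following elementary
property of $\eta_N$.

\begin{proposition}\label{key}
Let $\rho:Q\to N$ be a submersion, and let $f$ and $\gamma$ be a $K$-valued
function and a $K$-valued one-form on $Q$. Suppose that, over each chart of an
atlas of $N$ as above,
$$\gamma=\xd f-g_\mu\,\xd y^\mu$$
for some smooth functions $g_\mu$. Then there is exactly one smooth map
$\Phi:Q\to\sJ^1K_N$ covering $\rho$ such that $Z\circ\Phi=f$ and
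$\Phi^*\eta_N=\gamma$. In coordinates, $\Phi=(y^\mu,g_\mu,f)$.
\end{proposition}
\begin{proof}
Over an open subset of a chart, a map covering $\rho$ with value $f$ has the
form $(y^\mu,g'_\mu,f)$, and it pulls $\eta_N$ back to
$\xd f-g'_\mu\,\xd y^\mu$. The forms $\xd y^\mu$ are linearly independent on
$Q$, so this equals $\gamma$ if and only if $g'_\mu=g_\mu$. The conditions on
$\Phi$ do not involve the chart, so these unique local solutions agree on
overlaps.
\end{proof}

\subsection{The contact form on the Atiyah algebroid}
Write $\eta=\xd z-p_i\,\xd x^i$ for the Cartan form on $J$. Recall that the
tangent lift $\dt$ is the derivation from forms on a manifold to forms on its
tangent bundle which commutes with $\xd$ and sends each coordinate $y$ to
$\dot y$. Lifting the global form $\tau\eta$ from $P_J$ to $\sT P_J=P_W$, we
get $\dt(\tau\eta)=\tau\Theta$, where
\begin{equation}\label{Theta}
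\Theta=\xd\dot z-\dot p_i\,\xd x^i-p_i\,\xd\dot x^i+t\,(\xd z-p_i\,\xd x^i).
\end{equation}
Hence $\Theta$ is a global $K$-valued one-form on $W$.

The kernel of $\Theta$ is the canonical structure on $W$, called the
\emph{principal lift} in \cite{GG}. That structure is defined by the one-form
obtained on contracting $\dt\omega_P$ with the generator $\tau\pa_\tau$ of the
action, where $\omega_P=\xd\theta=-\xd(\tau\eta)$ is the symplectic form of
$\sT^*P$. Since $\dt\omega_P=-\xd(\tau\Theta)$, this one-form is
$-\tau\Theta$. That $\ker\Theta$ is contact will be a part of Theorem
\ref{main}.

\section{The contact Tulczyjew triple}\label{s:triple}
\begin{theorem}[Grabowska and Grabowski \cite{GG}]\label{main}
For every line bundle $L\to M$ there is a canonical commutative diagram
$$\xymatrix@C+15pt{
\sJ^1K_J\ar[dr]_{\beta} & W\ar[l]_{\beta_0}\ar[r]^{\alpha_0}\ar[d]^{\cA}
 & \sJ^1K_A\ar[dl]^{\alpha}\\
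 & \sT J & }$$
with the following properties.
\begin{enumerate}
\item[\rm(a)] The maps $\alpha_0$ and $\beta_0$ are contactomorphisms. More
precisely, they are diffeomorphisms with $\alpha_0^*\eta_A=\Theta$ and
$\beta_0^*\eta_J=-\Theta$.
\item[\rm(b)] They are isomorphisms of double vector bundles, inducing the
identity on $J$, on $A$ and on $M$.
\item[\rm(c)] The maps $\alpha=\cA\circ\alpha_0^{-1}$ and
$\beta=\cA\circ\beta_0^{-1}$ are surjective morphisms of double vector bundles,
inducing the identity on $J$ and the anchor $A\to\sT M$.
\item[\rm(d)] The Tulczyjew isomorphisms of $P=L^\times$ induce $\alpha_0$ and
$\beta_0$. More precisely, under \eqref{ident},
$\alpha_P=\alpha_0\times_M\id_P$ and $\beta_P=\beta_0\times_M\id_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define two global $K$-valued functions on $W$ by
$$b=-\eta\circ\cA=p_i\dot x^i-\dot z,\qquad a=\Pi(v,u)-b=\dot z+tz,$$
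and abbreviate $r_i=\dot p_i+tp_i$. By the Leibniz rule, \eqref{Theta} can be
written in the two ways
\begin{equation}\label{two}
\begin{aligned}
\Theta&=\xd a-(r_i\,\xd x^i+p_i\,\xd\dot x^i+z\,\xd t),\\
-\Theta&=\xd b-(-r_i\,\xd x^i+\dot x^i\,\xd p_i+t\,\xd z).
\end{aligned}
\end{equation}
Apply Proposition \ref{key} to $(\rho,f,\gamma)=(v,a,\Theta)$ and to
$(u,b,-\Theta)$. It gives global maps with $\alpha_0^*\eta_A=\Theta$ and
$\beta_0^*\eta_J=-\Theta$. Listing the base point, the derivatives and the
value, they are
\begin{equation}\label{maps}
\alpha_0=(x,\dot x,t;\ r,p,z;\ a),\qquad
\beta_0=(x,p,z;\ -r,\dot x,t;\ b).
\end{equation}
Each is a diffeomorphism over every chart of $M$, because $\dot p=r-tp$ and
$\dot z=a-tz=p_i\dot x^i-b$. This proves (a).

The functions $r_i,a,b$ have bidegree $(1,1)$, and the maps \eqref{maps} merely
copy the coordinates $x,p,z,\dot x,t$ of the side bundles. This proves (b).
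Since $\cA$ only forgets $t$, (c) follows.

Finally, substitute $q=(x,\tau)$, $\pi=(\tau p,z)$, $\dot q=(\dot x,\tau t)$
and $\dot\pi=(\tau r,\dot z)$ into \eqref{classical}. The result is
\begin{align*}
\alpha_P&=a\,\xd\tau+\tau\,(r_i\,\xd x^i+p_i\,\xd\dot x^i+z\,\xd t),\\
\beta_P&=b\,\xd\tau+\tau\,(-r_i\,\xd x^i+\dot x^i\,\xd p_i+t\,\xd z).
\end{align*}
By \eqref{ident} and \eqref{maps}, this is (d).
\end{proof}

\begin{example}
A \emph{Lagrangian} $\ell$ is a section of $K_A$, and a \emph{Hamiltonian} $h$
is a section of $K_J$. Their \emph{dynamics} are the subsets
$\cD_\ell=\alpha(\sj^1\ell(A))$ and $\cD_h=\beta(\sj^1h(J))$ of $\sT J$. By
\eqref{maps}, $\cD_\ell$ is given, with $t$ as a parameter, by
$$p_i=\frac{\pa\ell}{\pa\dot x^i},\qquad z=\frac{\pa\ell}{\pa t},\qquad
\dot p_i=\frac{\pa\ell}{\pa x^i}-tp_i,\qquad \dot z=\ell-tz,$$
and $\cD_h$ is given by the contact Hamilton equations
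$$\dot x^i=\frac{\pa h}{\pa p_i},\qquad
\dot p_i=-\frac{\pa h}{\pa x^i}-p_i\frac{\pa h}{\pa z},\qquad
\dot z=p_i\frac{\pa h}{\pa p_i}-h.$$
Both systems agree with those of \cite{GG}.
\end{example}

\subsection{The contact Legendre transformation}
By means of $\Pi$, the fibre derivatives of $\ell$ and $h$ become the
\emph{Legendre maps} $\lambda_\ell:A\to J$ and $\lambda_h:J\to A$. A section is
\emph{hyperregular} if its Legendre map is a diffeomorphism. Put
$$E_\ell(v)=\Pi(v,\lambda_\ell(v))-\ell(v),\qquad
E_h(u)=\Pi(\lambda_h(u),u)-h(u).$$

\begin{theorem}[{\cite[Theorem 31]{GG}}]\label{legendre}
For a Lagrangian $\ell$ and a Hamiltonian $h$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\cD_\ell=\cD_h$;
\item[\rm(ii)] $\ell$ is hyperregular and $h=E_\ell\circ\lambda_\ell^{-1}$;
\item[\rm(iii)] $h$ is hyperregular and $\ell=E_h\circ\lambda_h^{-1}$.
\end{enumerate}
If they hold, then $\lambda_h=\lambda_\ell^{-1}$.
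\end{theorem}

\begin{proof}
Let $\Lambda_\ell=\alpha_0^{-1}(\sj^1\ell(A))$ and
$\Lambda_h=\beta_0^{-1}(\sj^1h(J))$. These submanifolds of $W$ are mapped by
$\cA$ onto $\cD_\ell$ and $\cD_h$. From \eqref{maps} and $a+b=\Pi(v,u)$ we get
\begin{equation}\label{values}
\begin{aligned}
u&=\lambda_\ell(v), & a&=\ell(v), & b&=E_\ell(v) &&\text{on }\Lambda_\ell,\\
v&=\lambda_h(u), & a&=E_h(u), & b&=h(u) &&\text{on }\Lambda_h.
\end{aligned}
\end{equation}

Assume (ii). Then $s=\alpha_0^{-1}\circ\sj^1\ell\circ\lambda_\ell^{-1}$ is a
section of $u:W\to J$ with image $\Lambda_\ell$, and it satisfies $s^*\Theta=0$
and $b\circ s=h$. Proposition \ref{key}, with $\rho=\id_J$ and $\gamma=0$,
gives $\beta_0\circ s=\sj^1h$. Thus $\Lambda_\ell=\Lambda_h$, which implies
(i). Comparing the two rows of \eqref{values} gives
$\lambda_h=\lambda_\ell^{-1}$ and (iii). With the two sides of the triple
exchanged, the same argument shows that (iii) implies (ii).

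Assume (i). The functions $u$ and $b$ factor through $\cA$, so the pair $(u,b)$
takes the same set of values on $\Lambda_\ell$ as on $\Lambda_h$. By
\eqref{values}, $\lambda_\ell$ is surjective and $h\circ\lambda_\ell=E_\ell$.
Now fix a point of $M$ and identify the fibres of $A$ and $J$ over it with
$\R^m$, so that $\Pi$ is the scalar product. Then $\lambda_\ell=\ell'$ and
$\lambda_h=h'$ are gradients. Differentiating
$h(\ell'(v))=v\cdot\ell'(v)-\ell(v)$, we obtain
$$\ell''(v)\big(h'(\ell'(v))-v\big)=0.$$
Let $R\subset\R^m$ be the open set on which $\ell''$ is invertible. On $R$ we
have $h'\circ\ell'=\id$, and hence $h''(\ell'(v))\,\ell''(v)=I$. The last
equality extends to the closure of $R$, so $R$ is closed. By Sard's theorem
\cite{Sa}, the critical values of a smooth map $\R^m\to\R^m$ form a null set.
As $\ell'$ is surjective, $R$ is nonempty, and so $R=\R^m$. Therefore
$\lambda_h\circ\lambda_\ell=\id_A$. The surjection $\lambda_\ell$ thus has the
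smooth inverse $\lambda_h$, and (ii) follows.
\end{proof}

\begin{remark}
In \cite{GG} the invertibility of $\lambda_\ell$ is taken as immediate from
(i). However, $\cA$ forgets $t$, so comparing coordinates does not by itself
give $t=\pa h/\pa z$. The argument with the set $R$ supplies this step. We have
also corrected two misprinted signs: in \cite{GG} the last component of
$\alpha_0$ appears as $\dot z-tz$, and $h$ enters the formula in (iii) with a
plus sign.
\end{remark}

\subsection{A comparison with earlier constructions}
Parts (a)--(c) of Theorem \ref{main} were proved from \eqref{two} alone. We did
not need the canonical flip and its dual, the symplectic and linear properties
of $\alpha_P$ and $\beta_P$, their equivariance, or the equivalence between
contactomorphisms and isomorphisms of symplectic $\Rt$-bundles. The classical
maps enter only in (d), through their formulas. Their equivariance, which is
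the starting point in \cite{GG}, is now a consequence of (d).

The ingredients of our proof have precedents. Proposition \ref{key} is the jet
bundle form of the standard way of mapping a special symplectic manifold to a
cotangent bundle \cite{ST,Tu}. Special contact manifolds, in the co-oriented
case, were introduced in \cite{ELLM}. For a global contact form $\eta$, the
form $\dt\eta+t\eta$ goes back to \cite{ILMM}, and \cite{ELLM} uses it on the
middle space. The Lagrangian side of \cite{ELLM} differs from ours. It
corresponds to a third reading of \eqref{Theta},
$$\Theta=\xd\dot z-(r_i\,\xd x^i+p_i\,\xd\dot x^i-t\,\xd z),$$
with base point $(x,\dot x,z)$ and value $\dot z$. This reading depends on the
trivialization, since $\dot z$, unlike $a$ and $b$, is not a $K$-valued
function on $W$.

Two further constructions are related to parts of the triple. Up to sign,
$\beta_0$ is the isomorphism given by the symplectic Atiyah form of the contact
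manifold $J$ (see \cite{Vi,PSV}). A graded analogue of
$\beta_0\circ\alpha_0^{-1}$, for an arbitrary vector bundle, was constructed
and characterized uniquely by Tortorella \cite[Theorem 3.16]{To}.

\section{Concluding remarks}
The two sides of the contact Tulczyjew triple are two Darboux presentations of
the single form $\Theta$. Their values $a$ and $b$ add up to the pairing $\Pi$,
and this relation is the Legendre transformation. A nontrivial line bundle
costs nothing extra: once $\Theta$, $a$ and $b$ are known to be global, the
uniqueness in Proposition \ref{key} does the gluing.

\begin{thebibliography}{99}

\bibitem{CL} L.~Colombo, M.~de Le\'on,
\emph{Contact Tulczyjew geometry for continuous and discrete dissipative
dynamics on skew algebroids}, arXiv:2606.10515.

\bibitem{ELLM} O.~Esen, M.~Lainz Valc\'azar, M.~de Le\'on, J.~C.~Marrero,
\emph{Contact dynamics: Legendrian and Lagrangian submanifolds},
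Mathematics \textbf{9} (2021), 2704; arXiv:2108.06519.

\bibitem{GG} K.~Grabowska, J.~Grabowski,
\emph{Contact geometric mechanics: the Tulczyjew triple}, arXiv:2209.03154.
Statement numbers refer to the arXiv text.

\bibitem{Gr} J.~Grabowski,
\emph{Graded contact manifolds and contact Courant algebroids},
J. Geom. Phys. \textbf{68} (2013), 27--58.

\bibitem{GR} J.~Grabowski, M.~Rotkiewicz,
\emph{Higher vector bundles and multi-graded symplectic manifolds},
J. Geom. Phys. \textbf{59} (2009), 1285--1305.

\bibitem{ILMM} R.~Ib\'a\~nez, M.~de Le\'on, J.~C.~Marrero,
D.~Mart\'{\i}n de Diego,
\emph{Co-isotropic and Legendre--Lagrangian submanifolds and conformal Jacobi
morphisms}, J. Phys. A \textbf{30} (1997), 5427--5444.

\bibitem{PSV} F.~Pugliese, G.~Sparano, L.~Vitagliano,
\emph{The symplectic-to-contact dictionary}, arXiv:2601.22775.

\bibitem{Sa} A.~Sard,
\emph{The measure of the critical values of differentiable maps},
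Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{ST} J.~\'Sniatycki, W.~M.~Tulczyjew,
\emph{Generating forms of Lagrangian submanifolds},
Indiana Univ. Math. J. \textbf{22} (1972), 267--275.

\bibitem{To} A.~G.~Tortorella,
\emph{The deformation $L_\infty$ algebra of a Dirac--Jacobi structure},
arXiv:2111.07467.

\bibitem{Tu} W.~M.~Tulczyjew,
\emph{Les sous-vari\'et\'es lagrangiennes et la dynamique hamiltonienne} and
\emph{Les sous-vari\'et\'es lagrangiennes et la dynamique lagrangienne},
C. R. Acad. Sci. Paris \textbf{283} (1976), 15--18 and 675--678.

\bibitem{TU} W.~M.~Tulczyjew, P.~Urba\'nski,
\emph{A slow and careful Legendre transformation for singular Lagrangians},
Acta Phys. Polon. B \textbf{30} (1999), 2909--2978.

\bibitem{Vi} L.~Vitagliano,
\emph{Dirac--Jacobi bundles},
J. Symplectic Geom. \textbf{16} (2018), 485--561.

\end{thebibliography}
\end{document}
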